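\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EEB}{\mathbb{E}_{\mathcal B}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the concentration bound for the local regularity estimator of noisy curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golovkine, Klutchnikoff and Patilea estimate the local regularity of a stochastic process from noisy curves sampled at random times, and their main theorem is an exponential bound for this estimator. We give a short proof of that bound. On the probability scale, each spacing used by the estimator is the product of a beta variable and an independent factor common to all the spacings. This factor cancels from the ratio defining the estimator, so no expansion of the moments of the spacings is needed. The argument uses no new assumption and gives a smaller bias term. It also shows that the original statement needs a correction: its bound holds if and only if the probability that a curve is retained stays away from zero, and its constants depend on parameters that are not listed.
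\end{abstract}

\tableofcontents

\section{Introduction}

The amount of smoothing that functional data require depends on the regularity of the process generating the curves. This regularity is seldom known. Golovkine, Klutchnikoff and Patilea \cite{GKP} showed how to learn it by averaging squared increments of the raw measurements over many curves.

The setting is the following. A process $X$ with continuous paths is indexed by a compact interval $I$, and $X^{(1)},\dots,X^{(N_0)}$ are independent copies of it. The $n$-th curve is measured $M_n$ times, which gives the pairs $(Y^{(n)}_m,T^{(n)}_m)$ with
\begin{equation}\label{model}
Y^{(n)}_m=X^{(n)}(T^{(n)}_m)+\varepsilon^{(n)}_m,\qquad 1\le m\le M_n,\quad 1\le n\le N_0 .
\end{equation}
The counts, times and errors are independent copies of variables $M$, $T$ and $\varepsilon$, and $\mu=\EE M$. The parameter of interest is the exponent $H\in(0,1]$ such that $\EE[(X_u-X_v)^2]$ behaves like $L^2|u-v|^{2H}$ near a given point $t_0\in I$.

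Our aim is a simple proof of the main result of \cite{GKP}, its Theorem~1, which bounds the deviations of an estimator $\widehat H$ of $H$. We do not revisit the applications to curve smoothing. Most of the original proof is spent on an expansion of the moments of the spacings between the observation times closest to $t_0$. It involves a Taylor expansion of the quantile function, the localization of order statistics, Wendel's inequalities for the gamma function, an exponential bound for the probability of discarding a curve, and an expansion in $M$ around $\mu$. We use none of these steps. Since $\widehat H$ is computed from a ratio, the moments are needed only up to a common factor, and one conditioning isolates this factor.

The ingredients are classical. The conditional independence of the nearest neighbors of a point, given the distance to the next one, is studied in \cite{KR}. The beta law of the mass of a nearest neighbor ball can be found in \cite{BD}, and is a standard tool for bias calculations, see \cite{BSY}. For uniform spacings, see \cite{Pyke}. The beta law of the spacings under a uniform design is already used in \cite{GKP}, and we apply Bernstein's inequality as is done there. Ratios of quadratic variations at two scales have long served to estimate a H\"older index, see \cite{IL} and, with noise, \cite{GH}. What we add is the observation that the common factor can be left uncomputed, for any design density. The later bounds in \cite{GKP2,MPV} concern a different estimator, built from presmoothed curves at deterministic points. We know of no other proof for the estimator considered here.

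In Section~\ref{sec:main} we define the estimator and state a bound valid under the assumptions of \cite{GKP}. We deduce their theorem, with corrections that we show to be necessary. The complete proof is in Appendix~\ref{app:proof}. Appendix~\ref{app:nec} only serves to justify the corrections.

\section{Local regularity estimation}\label{sec:main}

\subsection{The methodology}

Let $f$ be the density of $T$, and put
\[
f_0=f(t_0),\qquad \rho=|I|/\log\mu,\qquad J=I\cap(t_0-\rho,t_0+\rho).
\]
Fix an integer $K\ge9$. For a generic curve with $M\geq K$, let $T_{(1)}\le\dots\le T_{(K)}$ be the $K$ observation times nearest to $t_0$, sorted from left to right, and let $Y_{(i)}$ be the measurement taken at $T_{(i)}$. The curve is retained on the event
\[
\BB=\{M\ge K\text{ and }T_{(1)},\dots,T_{(K)}\in J\},
\]
and we write $\EEB[\,\cdot\,]=\EE[\,\cdot\,\one_\BB]$. Let $r=\lfloor (K-1)/8\rfloor$, so that $8r+1\le K\le16r$. For $s\in\{r,2r,4r\}$, define
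\[
Z_s=\big(Y_{(2s+1)}-Y_{(s+1)}\big)^2\one_\BB,\qquad \theta(s)=\EE Z_s,
\]
and let $\hat\theta(s)$ be the average of $Z_s$ over the $N_0$ curves. The estimator is
\[
\widehat H=\frac1{\log4}\,\log\frac{\hat\theta(4r)-\hat\theta(2r)}{\hat\theta(2r)-\hat\theta(r)}
\qquad\text{if }\hat\theta(r)<\hat\theta(2r)<\hat\theta(4r),
\]
and $\widehat H=1$ otherwise. In \cite{GKP}, our $K$, $r$ and $\hat\theta(s)$ are denoted $K_0$, $k-1$ and $\hat\theta_{s+1}$.

The idea of the proof is as follows. Let $V$ be the probability mass of the smallest ball centered at $t_0$ that contains the $K$ selected times. The mass between $T_{(s+1)}$ and $T_{(2s+1)}$ is exactly $VB_s$, where $B_s$ is a beta variable with mean $s/K$, independent of $V$. This will give
\[
\theta(s)\approx 2\sigma^2\PP(\BB)+\Lambda\,(s/r)^{2H},
\]
where $\sigma^2$ is the variance of the noise and $\Lambda$ does not depend on $s$. The differences remove the first term and the ratio removes $\Lambda$. Of $\Lambda$, we only need a lower bound.

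\subsection{Concentration bounds for the local regularity estimator}

We work under the assumptions of \cite{GKP}.
\begin{enumerate}
\item[(H1)] The data follow \eqref{model}. The curves, counts, times and errors are mutually independent.
\item[(H2)] We have $f_0>0$ and $|f(u)-f(v)|\le L_f|u-v|^{\beta_f}$ on $J$, where $0<\beta_f\le1$.
\item[(H3)] For $u,v\in J$,
\[
\EE[(X_u-X_v)^2]=L^2|u-v|^{2H}\{1+\phi(u,v)\},\qquad|\phi(u,v)|\le L_\phi|u-v|^{\beta_\phi},
\]
where $L>0$ and $H,\beta_\phi\in(0,1]$.
\item[(H4)] For $u,v\in J$ and $p\ge2$, $\EE|X_u-X_v|^{2p}\le\frac{p!}2\,\mathfrak a\mathfrak A^{p-2}|u-v|^{2pH}$.
\item[(H5)] The error is centered, with variance $\sigma^2>0$, and $\EE|\varepsilon|^{2p}\le\frac{p!}2\,\mathfrak b\mathfrak B^{p-2}$ for $p\ge1$.
\item[(H6)] We have $M\ge9$ and $\PP(|M-\mu|>x)\le e^{-\gamma_0x}$ for all $x>0$, where $\gamma_0>0$.
\end{enumerate}
Throughout, $\mu$ is large enough to have
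\begin{equation}\label{large}
\rho\le1/2,\qquad L_f\rho^{\beta_f}\le f_0/2,\qquad e^{-\gamma_0\mu/2}\le\mu^{-3},
\end{equation}
and we set
\[
\delta=\frac{r}{f_0(\mu+1)},\qquad\beta=\min(\beta_f,\beta_\phi).
\]

\begin{theorem}\label{thm}
Assume (H1)--(H6), \eqref{large} and $9\le K\le\mu$. There are positive constants $\mathfrak c_0$, depending only on $L_f,L_\phi,f_0,H$, and $\mathfrak f_0$, depending only on $\mathfrak a,\mathfrak A,\mathfrak b,\mathfrak B,L,H$, with the following property. For every $N_0\ge1$ and every $\epsilon$ with $\mathfrak c_0(\delta^\beta+1/r)<\epsilon<2/\log2$,
\[
\PP\big(|\widehat H-H|>\epsilon\big)\le6\exp\big[-\mathfrak f_0\,\PP(\BB)^6\,N_0\,\epsilon^2\delta^{4H}\big].
\]
\end{theorem}

The proof uses (H6) only through $\PP(M<\mu/2)\le\mu^{-3}$, so it also covers Poisson counts.

Theorem~1 of \cite{GKP} reads as follows. Let $\alpha=2H+\beta_\phi$ and $\kappa=\min(\beta_\phi,\beta_fH/2)$, and suppose that
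\begin{gather}
(\mu+1)^{\beta_f\alpha/(4+\beta_f\alpha)}\le K\le\frac{\mu}{2\log\mu},\label{rangeK}\\
\mathfrak c\left(\frac{K-1}{f_0(\mu+1)}\right)^{\kappa}<\epsilon<\frac2{\log2}.\label{rangeeps}
\end{gather}
It is then asserted that, for large $\mu$,
\begin{equation}\label{bound}
\PP\big(|\widehat H-H|>\epsilon\big)\le12\exp\big[-\mathfrak f\,N_0\,\epsilon^2\delta^{4H}\big].
\end{equation}
We recover this statement in the next corollary. Let $\nu=2$ if $t_0$ is interior to $I$, and $\nu=1$ if it is an endpoint.

\begin{corollary}\label{cor}
Assume (H1)--(H6) and \eqref{rangeK}, and fix $p_0\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $\mathfrak c=2\mathfrak c_0$ and $\mathfrak f=p_0^6\,\mathfrak f_0$. If $\mu$ is large enough and $\PP(\BB)\ge p_0$, then \eqref{bound} holds for all $N_0\ge1$ and all $\epsilon$ satisfying \eqref{rangeeps}. When $\beta_\phi>\beta_fH/2$, any fixed $\mathfrak c>0$ can be used.
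\item[(ii)] As $\mu\to\infty$, we have $\PP(\BB)\to1$ if $\limsup K\log(\mu)/\mu<\nu f_0|I|$, and $\PP(\BB)\to0$ if $\liminf K\log(\mu)/\mu>\nu f_0|I|$.
\end{enumerate}
\end{corollary}

Thus the condition on $\PP(\BB)$ is automatic over the whole range \eqref{rangeK} when $\nu f_0|I|>1/2$, and in particular for the uniform design. It is also automatic for every design when $K=o(\mu/\log\mu)$, which includes the choice $K\approx\mu\exp(-(\log\log\mu)^2)$ recommended in \cite{GKP}.

\subsection{The case of rarely retained curves, and the constants}\label{sec:nec}

Corollary~\ref{cor} departs from the printed statement in three ways. It asks for a lower bound on $\PP(\BB)$. Its $\mathfrak f$ depends on $L$ and $H$, whereas \cite{GKP} lists $\mathfrak a,\mathfrak A,\mathfrak b,\mathfrak B$ and $|I|$. Finally, its $\mathfrak c$ depends on $L_\phi$ when $\beta_\phi\le\beta_fH/2$. The first two changes are forced by the following result.

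\begin{proposition}\label{prop}
Fix the laws of $X$, $T$ and $\varepsilon$. Let $\mu\to\infty$ along a sequence on which (H1)--(H6), with fixed constants, and \eqref{rangeK} hold. Suppose that, for all large $\mu$ in the sequence, \eqref{bound} holds with $\epsilon=1$ for every $N_0$. Then
\[
\mathfrak f\le C_\varepsilon\,L^4(4^H-1)^2\,\liminf\PP(\BB),
\]
where $C_\varepsilon$ depends only on the law of $\varepsilon$.
\end{proposition}

The value $\epsilon=1$ satisfies \eqref{rangeeps} for large $\mu$, whatever $\mathfrak c$ is. Hence \eqref{bound} holds with some $\mathfrak f>0$ if and only if $\liminf\PP(\BB)>0$, and Corollary~\ref{cor} covers every case where it is true.

For an example where it fails, take $I=[0,1]$, $t_0=1/2$, a smooth density with $f_0=1/8$, $M=\mu$ and $K=\lfloor\mu/(2\log\mu)\rfloor$. Then $\PP(\BB)\to0$ by Corollary~\ref{cor}(ii). This case is missed in the proof of Lemma~2 of \cite{GKP}, where $\PP(T\in J)$ is replaced by $|J|/|I|$.

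The third change repairs a simple omission, since $L_\phi$ does appear in the constant of Lemma~1 of \cite{GKP}. An example at the end of Appendix~\ref{app:nec} shows that it cannot be dropped.

\appendix

\section{Proofs of Theorem~\ref{thm} and Corollary~\ref{cor}}\label{app:proof}

The conditions of Theorem~\ref{thm} are in force in the three lemmas below. When $M\ge K$, let $R$ be the distance from $t_0$ to its $K$-th nearest observation time, and define
\[
W=I\cap[t_0-R,t_0+R],\qquad V=\int_Wf,\qquad B_s=\frac1V\int_{T_{(s+1)}}^{T_{(2s+1)}}f .
\]
When $M<K$, set $V=1$. Let $q=\PP(T\in J)$.

\begin{lemma}\label{lem:fact}
Given $M=m\ge K$, the variable $V$ is the $K$-th smallest of $m$ independent uniform variables on $[0,1]$, and $B_s$ is independent of $V$, with law $\mathrm{Beta}(s,K-s)$. Moreover, $\BB=\{V<q\}$ almost surely.
\end{lemma}

\begin{proof}
The function $\Psi(x)=\PP(|T-t_0|\le x)$ is continuous and nondecreasing. Hence the variables $\Psi(|T_i-t_0|)$ are independent and uniform, and $V=\Psi(R)$ is the $K$-th smallest of them. Since $\BB=\{M\ge K,\,R<\rho\}$ and $q=\Psi(\rho)$, the last claim follows as well.

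Now condition also on the label and the position of the $K$-th nearest time, which determine $W$ and $V$, and on the set of labels of the $K-1$ nearer times. The constraint on the remaining variables is that these $K-1$ times fall in $W$ and the others outside $W$. This is a product event, so the $K-1$ times are independent, with density $f\one_W/V$. The distribution function of this density maps them to $K-1$ independent uniform points, which cut $[0,1]$ into $K$ spacings. It maps the $K$-th nearest time, an endpoint of $W$, to $0$ or to $1$. In both cases $B_s$ is a sum of $s$ consecutive spacings. Its conditional law is therefore $\mathrm{Beta}(s,K-s)$, whatever the conditioning values.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $B$ have the law $\mathrm{Beta}(s,K-s)$, and let $\mathcal E$ be any event. Then
\begin{align}
\big|\EE[(KB/s)^a]-1\big|&\le1/s, &&0<a\le2,\label{mB}\\
\EE[V^a]&\le(3K/\mu)^a, &&0<a\le3,\label{mVup}\\
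\EE[V^a\one_{\mathcal E}]&\ge\tfrac18\,\PP(\mathcal E)^3\,(K/\mu)^a, &&0<a\le2.\label{mVlow}
\end{align}
\end{lemma}

\begin{proof}
The variable $\xi=KB/s$ has mean $1$, and $\EE\xi^2=\frac{K(s+1)}{s(K+1)}\le1+1/s$. By Jensen's inequality, $\EE\xi^a$ and $\EE\xi^{2-a}$ are both at most $1+1/s$. By the Cauchy--Schwarz inequality, their product is at least $(\EE\xi)^2=1$. This gives \eqref{mB}.

For $M\ge K$, we have
\[
\EE[V^3\mid M]=\frac{K(K+1)(K+2)}{(M+1)(M+2)(M+3)}\le\left(\frac{K+2}{M+1}\right)^3,
\]
and the upper bound is trivial for $M<K$. By (H6) and \eqref{large}, $\EE[(M+1)^{-3}]\le8\mu^{-3}+\PP(M<\mu/2)\le9\mu^{-3}$. Since $K\ge9$, we get \eqref{mVup} for $a=3$, and then for $a<3$ by Jensen's inequality.

Let $x=\PP(\mathcal E)K/(2\mu)\le1/2$. The event $\{V<x\}$ requires $K$ of the $M$ uniform variables to be below $x$. By Markov's inequality, its probability is at most $\mu x/K=\PP(\mathcal E)/2$. Hence $\EE[V^a\one_{\mathcal E}]\ge x^a\,\PP(\mathcal E)/2$, which implies \eqref{mVlow}.
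\end{proof}

\begin{lemma}\label{lem:mean}
Let $\Lambda=L^2\big(r/(f_0K)\big)^{2H}\,\EEB[V^{2H}]$. Then $\Lambda\ge L^2\,\PP(\BB)^3\delta^{2H}/8>0$ and, for $s\in\{r,2r,4r\}$,
\[
\big|\theta(s)-2\sigma^2\PP(\BB)-\Lambda(s/r)^{2H}\big|\le C\Lambda\,(\delta^\beta+1/r),
\]
where $C$ depends only on $L_f$, $L_\phi$ and $f_0$.
\end{lemma}

\begin{proof}
The lower bound is \eqref{mVlow} with $\mathcal E=\BB$, and $\PP(\BB)>0$ because $K\le\mu$ and $q>0$. Below, the constants in $O(\cdot)$ are deterministic and depend only on $L_f,L_\phi,f_0$.

On $\BB$, we have $t_0\in W\subset J$. By \eqref{large}, $f_0/2\le f\le3f_0/2$ on $W$, so $|W|\le2V/f_0$. By the mean value theorem, the gap $G=T_{(2s+1)}-T_{(s+1)}$ equals $VB_s/f(t)$ for some $t\in W$. Both $G$ and $|t-t_0|$ are at most $|W|$, and $V\le1$. Thus (H1)--(H3) give, on $\BB$,
\[
\EE[Z_s\mid M,T_1,\dots,T_M]-2\sigma^2=L^2G^{2H}\{1+O(V^{\beta_\phi})\}=L^2(VB_s/f_0)^{2H}\{1+O(V^\beta)\}.
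\]
Take expectations on $\BB$. By Lemma~\ref{lem:fact} and \eqref{mB},
\[
\theta(s)-2\sigma^2\PP(\BB)=\Lambda\,(s/r)^{2H}\,\{1+O(1/r)\}\left\{1+O\!\left(\frac{\EEB[V^{2H+\beta}]}{\EEB[V^{2H}]}\right)\right\}.
\]
The last ratio is a weighted average of $V^\beta$ over $\{V<q\}$. It can only increase if the larger values of $V$ are included. By \eqref{mVup} and \eqref{mVlow}, it is therefore at most
\[
\frac{\EE[V^{2H+\beta}]}{\EE[V^{2H}]}\le216\,(K/\mu)^\beta=O(\delta^\beta),
\]
since $K/\mu\le32f_0\delta$.
\end{proof}

We use Bernstein's inequality in the following form \cite[Theorem~2.10 and Corollary~2.11]{BLM}. If $\EE|Z|^p\le\frac{p!}2vc^{p-2}$ for all integers $p\ge2$, then the average $\bar Z$ of $N_0$ independent copies of $Z$ satisfies, for $t>0$,
\begin{equation}\label{bern}
\PP\big(|\bar Z-\EE Z|\ge t\big)\le2\exp\left(-\frac{N_0t^2}{2v+2ct}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
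Let $\lambda=4^H$ and $\tau=(\lambda-1)\epsilon/12$, and define the variables $e_s$ by
\[
\hat\theta(s)=2\sigma^2\PP(\BB)+\Lambda\{(s/r)^{2H}+e_s\},\qquad s\in\{r,2r,4r\}.
\]
If the three $|e_s|$ are at most $\tau$, then
\[
\hat\theta(2r)-\hat\theta(r)=\Lambda(\lambda-1)(1+u),\qquad
\hat\theta(4r)-\hat\theta(2r)=\Lambda\lambda(\lambda-1)(1+u'),
\]
with $|u|,|u'|\le\epsilon/6<1/2$. Both differences are then positive, and $|\widehat H-H|\le2|u-u'|/\log4<\epsilon$. It remains to bound $\PP(|e_s|>\tau)$.

Take $\mathfrak c_0=\max\{3,\,24C/(\lambda-1)\}$. The condition on $\epsilon$ implies $\delta<1$ and, by Lemma~\ref{lem:mean}, $|\EE e_s|\le\tau/2$. Hence $|e_s|>\tau$ implies
\[
|\hat\theta(s)-\theta(s)|\ge\Lambda\tau/2\ge t:=(\lambda-1)L^2\,\PP(\BB)^3\,\epsilon\,\delta^{2H}/192,
\]
and $t\le L^2$. Since $|J|\le1$, (H4) and (H5) give, for $p\geq2$,
\[
\EE Z_s^p\le3^{2p-1}\,\frac{p!}2\big(\mathfrak a\mathfrak A^{p-2}+2\mathfrak b\mathfrak B^{p-2}\big)\le\frac{p!}2vc^{p-2},
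\]
with $v=27(\mathfrak a+2\mathfrak b)$ and $c=9\max(\mathfrak A,\mathfrak B)$. Applying \eqref{bern} for the three values of $s$ proves the theorem, with
\[
\mathfrak f_0=\frac{L^4(4^H-1)^2}{2\cdot192^2\,(v+cL^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) For large $\mu$, \eqref{rangeK} implies $9\le K\le\mu$. Let $\bar\delta=(K-1)/(f_0(\mu+1))$, so that $\delta\le\bar\delta\le1/(2f_0\log\mu)$. With $\gamma=\beta_f\alpha/4$, the lower bound in \eqref{rangeK} is equivalent to $1/K\le(K/(\mu+1))^\gamma$. As $K\le16r$,
\[
\delta^\beta+1/r\le\bar\delta^{\beta}+16\,(2f_0\bar\delta)^\gamma .
\]
Since $\beta\ge\kappa$ and $\gamma>\kappa$, the right-hand side is at most $2\bar\delta^\kappa$ for large $\mu$, and Theorem~\ref{thm} applies. If $\beta_\phi>\beta_fH/2$, then $\beta>\kappa$, and the right-hand side is $o(\bar\delta^\kappa)$.

(ii) The event $\BB$ occurs when the number $n_J$ of observation times in $J$ is at least $K$. This number has mean $\mu q\sim\nu f_0|I|\mu/\log\mu$, and its variance is at most $\mu q+\operatorname{Var}M\le\mu q+2/\gamma_0^2$. By Chebyshev's inequality, $n_J/(\mu q)\to1$ in probability.
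\end{proof}

\section{Proofs for Section~\ref{sec:nec}}\label{app:nec}

\begin{proof}[Proof of Proposition~\ref{prop}]
By \eqref{rangeK}, $\delta\to0$ and $r\to\infty$. Let $D=(Z_{2r}-Z_r,\,Z_{4r}-Z_{2r})$. By (H4), the increments of $X$ over $J$ tend to $0$ in $L^6$, uniformly. Hence, conditionally on $\BB$, the vector $D$ differs by a term tending to $0$ in $L^3$ from
\[
D^0=\big((\varepsilon_3-\varepsilon_2)^2-(\varepsilon_2-\varepsilon_1)^2,\;(\varepsilon_4-\varepsilon_3)^2-(\varepsilon_3-\varepsilon_2)^2\big),
\]
where the $\varepsilon_i$ are independent copies of $\varepsilon$. The vector $D^0$ is centered, and its covariance matrix $\Sigma$ is nonsingular. Indeed, $(\varepsilon-x)^2$ is not constant when $x$ lies in the support of $\varepsilon$. So each coordinate depends nontrivially on a variable, $\varepsilon_1$ or $\varepsilon_4$, which is absent from the other.

Let $A=\PP(\BB)L^4(4^H-1)^2$ and $N_0=\lfloor1/(A\delta^{4H})\rfloor$, so that $N_0\PP(\BB)\to\infty$. Let $S$ be the sum of the $N_0$ copies of $D$, divided by $(N_0\PP(\BB))^{1/2}$. We have $\operatorname{Cov}(D)/\PP(\BB)\to\Sigma$ and $\EE|D|^3=O(\PP(\BB))$. By Lyapunov's central limit theorem, $S-\EE S$ converges in law to a centered Gaussian vector $\Gamma$ with covariance $\Sigma$.

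Since $\BB=\{V<q\}$, we have $\EEB[V^{2H}]\le\PP(\BB)\,\EE[V^{2H}]$. For large $\mu$, \eqref{mVup} then gives $\Lambda\le10L^2\PP(\BB)\delta^{2H}$, and Lemma~\ref{lem:mean} gives $|\EE D|\le5(4^H-1)\Lambda$. Therefore $|\EE S|\le50(N_0A\delta^{4H})^{1/2}\le50$.

If $S$ lies in the open cone $\mathcal C=\{(x,y):y>16x>0\}$, then $\widehat H>2$. Passing to subsequences on which $\EE S$ converges, we obtain
\[
\liminf\PP\big(|\widehat H-H|>1\big)\ge c_\varepsilon:=\min_{|z|\le50}\PP(z+\Gamma\in\mathcal C)>0 .
\]
For large $\mu$, \eqref{bound} thus implies $c_\varepsilon/2\le12\exp(-\mathfrak f/(2A))$, that is, $\mathfrak f\le2A\log(24/c_\varepsilon)$.
\end{proof}

\paragraph{The dependence of $\mathfrak c$ on $L_\phi$.}
Take the uniform design on $[0,1]$, with $\beta_f=1$, $M=\mu$ and $K=\lfloor\mu/(2\log\mu)\rfloor$, so that $\PP(\BB)\to1$. Let $X$ be a Brownian motion plus $\sqrt\ell$ times an independent fractional Brownian motion of index $5/8$. Then $H=1/2$, $L=1$, $L_\phi=\ell$ and $\beta_\phi=\kappa=1/4$. The gaps are exactly $VB_s$, and Lemmas~\ref{lem:fact} and~\ref{lem:mom} give
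\[
\theta(s)=2\sigma^2\PP(\BB)+\Lambda\Big\{\frac sr+x\Big(\frac sr\Big)^{5/4}\big(1+O(1/r)\big)\Big\},
\qquad x=\ell\Big(\frac rK\Big)^{1/4}\frac{\EEB[V^{5/4}]}{\EEB[V]} .
\]
By \eqref{mVup} and \eqref{mVlow}, for large $\mu$ the ratio $x/(\ell\bar\delta^{1/4})$ lies between two positive absolute constants. For such a $\mu$ and $N_0\to\infty$, the law of large numbers shows that $\widehat H-H$ converges to
\[
\frac{(2^{1/4}-1)(2^{5/4}-1)}{\log4}\;x\,\{1+o(1)\},
\]
where $o(1)$ refers to $\mu\to\infty$. The right-hand side of \eqref{bound} tends to $0$ as $N_0\to\infty$, so \eqref{rangeeps} must exclude every $\epsilon$ below this limit. Hence $\mathfrak c$ is at least a positive absolute constant times $L_\phi$.

\end{document}
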